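\documentclass[twoside,11pt,reqno]{amsart}

\usepackage{amssymb}
\usepackage{epigraph}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Mon}{Mon}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tr}{tr}

\def\CC{\mathbb{C}}
\def\PP{\mathbb{P}}
\def\QQ{\mathbb{Q}}
\def\RR{\mathbb{R}}
\def\ZZ{\mathbb{Z}}
\def\OO{\mathcal O}
\def\cS{\mathcal S}
\def\wt{\widetilde}

\newtheorem{main}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Counting real five-tangent hyperplanes to cubic fourfolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Cubic fourfolds, compactified intermediate Jacobian, O'Grady tenfolds, Yau-Zaslow formula, Welschinger invariants}

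\subjclass[2020]{Primary: 14N10; Secondary: 14P25, 14J42, 14J35}


\begin{abstract}
We extend the real Yau-Zaslow formula to cubic fourfolds, and compute the Euler characteristic of the real locus of every hyperk\"ahler manifold of O'Grady's ten-dimensional type. In particular, at least $28$ of the $176904$ five-tangent hyperplanes to a generic real cubic fourfold are real.
\end{abstract}

\maketitle

\epigraph{\scriptsize ``It is not worth the while to go round the world to count the cats in Zanzibar.''}
{\it Henry David Thoreau, Walden.}

\section*{Introduction}

Kharlamov and R\u asdeaconu \cite{KR} proved that a signed count of the real $g$-nodal hyperplane sections of a generic real $K3$ surface in $\PP^g$ depends only on the Euler characteristic of the real locus. Following Beauville \cite{Be}, they identified this count with an Euler characteristic of a hyperk\"ahler manifold. We show that the phenomenon is not confined to curves on surfaces, by proving a formula of the same kind in dimension four.

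A generic cubic fourfold $Y\subset\PP^5$ has $176904$ hyperplane sections with five nodes \cite{Ka}. Hulek, Laza and Sacc\`a \cite{HLS} showed that this number is the Euler characteristic of the compactified intermediate Jacobian fibration $J$ constructed by Laza, Sacc\`a and Voisin \cite{LSV}. The manifold $J$ is of type $OG10$, that is, a deformation of O'Grady's tenfold \cite{OG}.

The tangent cone at a real node of a threefold is given by a quadratic form in four variables, so the sign of its determinant is well defined. We call the node \emph{negative} if this sign is minus, that is, if the signature is $(3,1)$ or $(1,3)$, and \emph{positive} otherwise. The \emph{sign} of a real five-nodal section is $(-1)^r$, where $r$ is the number of its negative real nodes.

\begin{main}
\label{main}
Let $Y$ be a generic real cubic fourfold without nonzero primitive Hodge classes. Let $n_+$ and $n_-$ be the numbers of its real five-nodal hyperplane sections of sign plus and minus. Then the complex conjugation induces a real structure on $J$, and
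$$
n_+-n_-=e(J_\RR).
$$
\end{main}

Here $J$ is not a deformation of a Hilbert scheme of points, so the real G\"ottsche formula of \cite{KR} does not apply. The next result replaces it. Recall that for a manifold $M$ of type $OG10$ the lattice $\Lambda=H^2(M;\ZZ)$, with its Beauville-Bogomolov form, has rank $24$ and discriminant group $\Lambda^*/\Lambda\simeq\ZZ/3$.

\begin{main}
\label{realOG}
Let $M$ be a hyperk\"ahler manifold of type $OG10$ with an arbitrary anti-holomorphic involution $c$. Put $t=2+\tr(c^*|\Lambda)$, and let $\varepsilon=\pm1$ be the scalar by which $c^*$ acts on $\Lambda^*/\Lambda$. Then
\begin{equation}
\label{formula}
e(M_\RR)=\frac{t^5+260\,t^3+9864\,t}{120}+\varepsilon\,\frac{t^4-10\,t^2+1872}{12}.
\end{equation}
\end{main}

The two terms are the traces of $c^*$ on the two summands of $H^*(M)$ found by Green, Kim, Laza and Robles \cite{GKLR}. The idea of computing Lefschetz numbers in this way was used by Billi, F.~Giovenzana, L.~Giovenzana and Grossi \cite{BGGG}. It gives the second trace up to sign, which was enough for their purpose. The new point in Theorem \ref{realOG} is the sign, and we use Theorem \ref{main} to determine it.

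Combining the two theorems we get an explicit count.

\begin{cor}
\label{count}
Let $Y$ be a generic real cubic fourfold, let $w=n_+-n_-$, and put $t=e(Y_\RR)-1$. Then:
\begin{enumerate}
\item The number $w$ is invariant under real deformations of $Y$, and equals
$$
W(t)=\frac{t^5+10\,t^4+260\,t^3-100\,t^2+9864\,t+18720}{120}.
$$
\item At least $|W(t)|$ five-nodal hyperplane sections of $Y$ are real, and $|W(t)|\ge 28$.
\end{enumerate}
\end{cor}

Thus real solutions exist in each of the $75$ coarse deformation classes of real cubic fourfolds \cite{FK1}. For $K3$ surfaces, in contrast, the signed count can vanish. We do not decide whether our bounds are sharp, nor whether all $176904$ sections can be real.

\medskip\noindent{\bf Terminological convention:} \emph{Generic} means belonging to the Zariski open set $\cS$ of cubics fixed in Section \ref{prelim}. Euler characteristics are taken with compact supports, so that they are additive and $e(\RR^*)=-2$.

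\section{The compactified intermediate Jacobian fibration}

\subsection{Preliminaries}
\label{prelim}
Let $B$ be the dual of $\PP^5$, let $Y_b$ be the hyperplane section of $Y$ given by $b\in B$, and let $U\subset B$ be the set of smooth sections. We use the following results of \cite{LSV}. They hold for all $Y$ in a nonempty Zariski open set $\cS$ of cubic forms.
\begin{itemize}
\item[ a)] There is a projective hyperk\"ahler manifold $J$ of type $OG10$ with a Lagrangian fibration $\pi:J\to B$. Its restriction $J_U$ to $U$ is the family of intermediate Jacobians $J_b=H^{2,1}(Y_b)^*/H_3(Y_b;\ZZ)$. The manifolds $J$ form a smooth family over $\cS$.
\item[ b)] Each $Y_b$ has isolated singularities, and the hyperplane sections give a simultaneous versal deformation of them. So the sum of their Tjurina numbers is at most $5$.
\item[ c)] Locally over $B$, the projection from a suitable line in $Y_b$ gives a family of \'etale double covers $\wt C_b\to C_b$ of integral curves. Here $C_b$ is a plane quintic, and the projection matches the singular points of $Y_b$ with those of $C_b$, preserving their types. Let $\iota$ be the covering involution, and let $P_b=(1-\iota^*)\Pic^0(\wt C_b)$ be the generalized Prym variety. Then $J$ is locally the relative compactified Prym variety: its fiber $J_b$ is the closure of $P_b$ in the compactified Jacobian of $\wt C_b$, and the smooth group scheme $P$ with fibers $P_b$ is open in $J$ and acts on $J$ by tensor product.
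\end{itemize}
We shrink $\cS$ so that it is invariant under complex conjugation and the five-nodal sections form a finite unramified covering of $\cS$. The real points of $\cS$ are dense in the space of real cubics. So are those for which the primitive lattice $H=H^4(Y;\ZZ)_{\rm prim}$ has no nonzero Hodge class. In this section and the next one we assume that $Y$ has this property. Since $h^{3,1}(Y)=1$, the Hodge structure $H_\QQ$ is then irreducible.

The relation between $H$ and $H^2(J)$ is known, compare \cite{LSV, MO}. We give a proof, since we need to know how it behaves under conjugation.

\begin{lem}
\label{lattice}
The lattice $\NS(J)$ has rank $2$. For its orthogonal complement $T$ there is a natural isomorphism $T_\QQ\simeq H_\QQ$. A multiple of this isomorphism identifies $T$ with $H$ and preserves the forms up to sign.
\end{lem}

\begin{proof}
Let $V$ be the local system on $U$ with stalks $H^1(J_b;\QQ)=H^3(Y_b;\QQ)$. Since $J_U$ is an abelian scheme, $H^1(U;V)$ is the direct summand of $H^2(J_U;\QQ)$ on which the multiplication by $2$ acts as $2$. Restriction and projection give a map
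$$
a:H^2(J;\QQ)\to H^1(U;V).
$$
Its image is the weight two part of the target \cite{De}. Primitive classes of $Y$ vanish on every smooth $Y_b$, so the Leray spectral sequence of the family of hyperplane sections gives a map
$$
a':H_\QQ\to H^1(U;V).
$$
It is injective, already after restriction to a Lefschetz pencil \cite{Katz}. Up to a Tate twist it is a morphism of mixed Hodge structures, so its image lies in the image of $a$. As $H_\QQ$ is irreducible and has no Hodge classes, $a'(H_\QQ)\subset a(T_\QQ)$.

On the other hand, $\NS(J)$ contains an ample class and the isotropic class $\eta=\pi^*c_1(\OO(1))$. Hence the rank of $T$ is at most $22$, which is the rank of $H$. So equality holds, and $(a')^{-1}a$ is an isomorphism $T_\QQ\to H_\QQ$.

This isomorphism commutes with the monodromy over $\cS$. The monodromy group of $H$ is generated by the reflections $x\mapsto x-(x\cdot v)v$ in the vanishing cycles $v$, which are conjugate up to sign and generate $H$. Therefore the group $T\cdot v\subset\QQ$ does not depend on $v$, and we rescale so that it equals $\ZZ$. Then $H\subset T\subset H^*$. Since $H$ is the orthogonal sum of $A_2$ and a unimodular lattice of rank $20$, either $T=H$ or $T=H^*$.

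The Beauville-Bogomolov form on $T$ is monodromy invariant, so it is $\mu$ times the intersection form. The group $T^*/T$ has at most three generators, because $T$ is primitive of corank $2$ in a lattice with cyclic discriminant group. The unimodular summand of rank $20$ then forces $\mu=\pm1$. As the intersection form is not integral on $H^*$, we get $T=H$.
\end{proof}

From now on $Y$ is real. The complex conjugation induces isomorphisms $H_3(Y_b;\ZZ)\to H_3(Y_{\bar b};\ZZ)$, and hence an anti-holomorphic involution $c$ of $J_U$. We denote by $c'$ its composition with the fiberwise multiplication by $-1$.

\begin{lem}
\label{realstructure}
The involutions $c$ and $c'$ extend to real structures on $J$. In the notation of Theorem \ref{realOG},
$$
t(c)=e(Y_\RR)-1,\qquad t(c')=-t(c),\qquad \varepsilon(c)=1.
$$
\end{lem}

\begin{proof}
An isomorphism between the variations of Hodge structure of two abelian schemes comes from an algebraic isomorphism \cite{De}. So $c$ is a birational map from $J$ to the conjugate variety. Such a map is an isomorphism in codimension one and induces an isometry $c^*$ of $H^2(J;\ZZ)$, see \cite{Hu}. The isometry $-c^*$ of the rank two lattice $\NS(J)$ fixes the isotropic vector $\eta$, and hence is the identity. This means that our birational map takes ample classes to ample classes, so it is an isomorphism. The same argument applies to $c'$.

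By the definition of $c$, the maps $a$ and $a'$ commute with the conjugations. Thus $c^*$ acts on $T$ as the conjugation acts on $H$, and $c'^*$ acts with the opposite sign. By the Lefschetz formula for $Y$, the trace on $H$ is $e(Y_\RR)-1$. This gives $t(c)$ and $t(c')$.

The conjugation fixes the square of the hyperplane class in the unimodular lattice $H^4(Y;\ZZ)$. So it acts trivially on $H^*/H=T^*/T\simeq\ZZ/3$. The group $H^2(J;\ZZ)/(\NS(J)\oplus T)$ embeds equivariantly both in $T^*/T$ and in the discriminant group of $\NS(J)$, where $c^*=-1$. Hence it is trivial. Therefore $T^*/T$ is the discriminant group of $H^2(J;\ZZ)$, and $\varepsilon(c)=1$.
\end{proof}

\subsection{Euler characteristic of the real fibers}
Let $b\in B$ be a real point, and put $G=P_b$. This is a connected commutative algebraic group of dimension $5$, acting faithfully on $J_b$ with a dense orbit. The description in c) need not be defined over $\RR$, so we first check the following.

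\begin{lem}
\label{group}
Each of $c$ and $c'$ normalizes $G\subset\operatorname{Aut}(J_b)$, and so defines a real form of $G$.
\end{lem}

\begin{proof}
Extend an element of $G$ to a local section $s$ of $P$, and let $\tau_s$ be the corresponding automorphism of $J$ over a neighborhood of $b$. Then $c\tau_sc$ is a translation on each smooth fiber. Since $G$ is dense in $J_b$, there is a local section $x$ of $P$ whose image under $c\tau_sc$ is again a section of $P$. If $s'$ is the difference of these two sections, then $c\tau_sc=\tau_{s'}$ over $U$, and hence everywhere. The same holds for $c'$.
\end{proof}

Over $\CC$, the Euler characteristics of the fibers were computed in \cite{HLS}. The next two statements are the real versions. They play the role of the corresponding statements for Picard varieties in \cite{Be, KR}.

\begin{prop}
\label{nullity}
If $Y_b$ is not five-nodal, the real locus of $J_b$ has zero Euler characteristic, both for $c$ and for $c'$.
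\end{prop}

\begin{proof}
By b) and c), the singularities of $C_b$ are of types $A_1,\dots,A_5,D_4,D_5$, and their Tjurina numbers add up to at most $5$. For each of these types except $A_1$, the $\delta$-invariant is less than the Tjurina number. As the arithmetic genus of $C_b$ is $6$, its geometric genus $\gamma$ is at least $2$.

Let $\nu:N\to\wt C_b$ be the normalization. The image of $\nu^*:G\to\Pic^0(N)$ is the Prym variety $(1-\iota^*)\Pic^0(N)$, of dimension $\gamma-1>0$. So the kernel $K$ of $\nu^*$ is a proper algebraic subgroup of $G$. It contains the stabilizer of every point of $J_b$. Indeed, if $\mathcal F\otimes L\simeq\mathcal F$, then pulling back to $N$ and dividing by the torsion shows that $\nu^*L$ is trivial.

The identity component of $G_\RR$ is Zariski dense in $G$, so it contains an element outside $K$. This element acts on the real locus of $J_b$ without fixed points and is homotopic to the identity. The real locus is a compact polyhedron, so the claim follows from the Lefschetz fixed point theorem.
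\end{proof}

\begin{prop}
\label{fivenodes}
Let $Y_b$ be five-nodal, with $r$ negative and $s$ positive real nodes. The Euler characteristic of the real locus of $J_b$ is $(-1)^r$ for $c$, and $(-1)^s$ for $c'$.
\end{prop}

\begin{proof}
We begin with the orbits of $G$. The curve $C_b$ has five nodes $n_1,\dots,n_5$ and geometric genus $1$. So the normalization $N$ of $\wt C_b$ is an elliptic curve, and $\iota$ acts on it by a translation. The two nodes over $n_i$ have branches $p_i,q_i$ and $\iota p_i,\iota q_i$. For $z\in(\PP^1)^5$, let $\mathcal F_z\subset\nu_*\OO_N$ be the sheaf of functions $f$ such that
$$
f(p_i)=z_if(q_i),\qquad z_if(\iota p_i)=f(\iota q_i),\qquad i=1,\dots,5.
$$
The sheaves with $z\in(\CC^*)^5$ form the group $G$. Thus $G=G_1\times\dots\times G_5$ with $G_i=\CC^*$, and $J_b$ is the image of $(\PP^1)^5$.

For $I\subset\{1,\dots,5\}$, let $O_I\subset J_b$ consist of the sheaves $\mathcal F_z$ with $z_i\in\CC^*$ exactly when $i\in I$. These sets are disjoint, because $I$ records the nodes at which the sheaf is locally free. We claim that $O_I$ is a single orbit. Since $\iota$ is a translation, there is a function $f_i$ on $N$ with divisor $q_i+\iota p_i-p_i-\iota q_i$, and the product $f_i\cdot\iota^*f_i$ is constant. Multiplication by $f_i$ is therefore an isomorphism from $\mathcal F_z$ with $z_i=0$ to $\mathcal F_{z'}$, where $z'_i=\infty$ and $z_j'=z_jf_i(p_j)/f_i(q_j)$ for $j\ne i$. This proves the claim.

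The stabilizer of a sheaf in $O_I$ consists of the line bundles that become trivial when the nodes over $n_i$, $i\notin I$, are normalized. So it is $\prod_{i\notin I}G_i$, and $O_I$ is a torsor under $\prod_{i\in I}G_i$.

Next we find the real form of $G$. Let $u\in U$ be a real point close to $b$. Since $\pi$ is a submersion along the open orbit, loops in this orbit deform to loops in $J_u$. This gives a $c$-equivariant map
$$
H_1(G;\ZZ)\to H_1(J_u;\ZZ)=H_3(Y_u;\ZZ).
$$
In terms of curves, it takes a generator $\lambda_i$ of $H_1(G_i;\ZZ)$ to $\pm(\ell_i-\iota_*\ell_i)$, where $\ell_i$ and $\iota_*\ell_i$ are the vanishing loops on $\wt C_u$ of the nodes over $n_i$. These ten loops are independent in homology because $\wt C_b$ is irreducible. So the map is injective.

By b), near $b$ the discriminant consists of five transversal smooth branches, one for each node. Let $m_i$ be the monodromy of $H_1(J_u;\QQ)$ around the $i$-th branch. By the Picard-Lefschetz formula for the curves, the image of $m_i-1$ is spanned by $\ell_i-\iota_*\ell_i$. By the same formula for the threefolds, it is spanned by the vanishing sphere $v_i$ of the $i$-th node of $Y_b$. Hence $\lambda_i$ is sent to a nonzero multiple of $v_i$.

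If the $i$-th and $j$-th nodes are conjugate, then $c_*v_i=\pm v_j$. Near a real node, $Y_u$ is given in real coordinates by
$$
x_1^2+\dots+x_p^2-x_{p+1}^2-\dots-x_4^2=\delta,\qquad\delta>0 .
$$
The vanishing sphere consists of the solutions with $x_1,\dots,x_p$ real and the other coordinates imaginary. So $c_*v_i=(-1)^{4-p}v_i$. It follows that $c$ permutes the factors $G_i$ as the conjugation permutes the nodes, and that $G_\RR$ is the product of
\begin{itemize}
\item[ i)] a factor $\RR^*$ for each negative real node,
\item[ ii)] a factor $S^1$ for each positive real node,
\item[ iii)] a factor $\CC^*$ for each pair of conjugate nodes.
\end{itemize}

An orbit is determined by its stabilizer. So $c$ preserves $O_I$ if and only if $I$ is invariant under conjugation, and then the real locus of $O_I$ is either empty or a torsor under the corresponding factors of $G_\RR$. If a factor $S^1$ or $\CC^*$ occurs, its Euler characteristic is zero. If $I$ consists of negative real nodes only, the torsor is trivial by Hilbert's Theorem 90, and its Euler characteristic is $(-2)^{|I|}$. The total is
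$$
\sum_k\binom rk(-2)^k=(-1)^r.
$$
Finally, $c'$ acts on $H_1(J_u;\ZZ)$ as $-c_*$. This interchanges i) and ii), and gives $(-1)^s$.
\end{proof}

\section{Proof of Theorem \ref{main}}

The real structure $c$ is given by Lemma \ref{realstructure}. We integrate with respect to the Euler characteristic \cite{Vi} along the map $J_\RR\to B_\RR$. By Proposition \ref{nullity}, only the finitely many real five-nodal sections contribute. By Proposition \ref{fivenodes}, each contributes its sign. Hence $e(J_\RR)=n_+-n_-$.\qed

\medskip

Let $J'_\RR$ be the fixed locus of $c'$. A real five-nodal section has an odd number $r+s$ of real nodes, so the same computation gives
\begin{equation}
\label{opposite}
e(J'_\RR)=-e(J_\RR).
\end{equation}

\section{Proof of Theorem \ref{realOG}}

\subsection{The monodromy of $OG10$}
Let $M$ be of type $OG10$, and let $\Mon$ be the group of automorphisms of $H^*(M;\QQ)$ generated by parallel transports along loops in families of hyperk\"ahler manifolds. Let $O^+(\Lambda)$ be the group of isometries of $\Lambda$ that preserve the orientation of positive three-spaces. The image of $\Mon$ in $O(\Lambda)$ is $O^+(\Lambda)$, by a theorem of Onorati \cite{On}.

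The map $\Mon\to O^+(\Lambda)$ is also injective. Indeed, an element of its kernel comes from a mapping class that preserves a component of the Teichm\"uller space and all the periods. By the Torelli theorem \cite{Ve}, a very general period has a single preimage in this component. So the mapping class contains an automorphism of a manifold of type $OG10$ that acts trivially on $H^2$. Such an automorphism is the identity \cite{MW}.

Let $\wt\Lambda=\QQ\alpha\oplus\Lambda_\QQ\oplus\QQ\beta$ be the orthogonal sum of $\Lambda_\QQ$ and a hyperbolic plane with isotropic basis $\alpha,\beta$. The Lefschetz operators and their duals generate an action of $\mathfrak{so}(\wt\Lambda)$ on $H^*(M;\QQ)$, see \cite{LL}. The operator that multiplies $H^k(M)$ by $k-10$ belongs to this algebra, and acts on $\alpha,\Lambda,\beta$ by $-2,0,2$. The operator that multiplies $H^{p,q}(M)$ by $p-q$ belongs to its complexification. It kills $\alpha$ and $\beta$, and acts on $\Lambda_\CC$ in the natural way. By \cite{GKLR, dCRS},
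$$
H^*(M;\QQ)=V_{5}\oplus V_{2,2}.
$$
Here $V_5\subset\Sym^5\wt\Lambda$ and $V_{2,2}\subset\Sym^2(\wedge^2\wt\Lambda)$ are the absolutely irreducible modules of traceless tensors with Young diagrams $(5)$ and $(2,2)$. We denote by $\rho_5$ and $\rho_{2,2}$ the natural actions of $O(\wt\Lambda)$ on them.

For $\varphi\in\Mon$, let $\wt\varphi\in O(\wt\Lambda)$ be the extension of $\varphi|_\Lambda$ that fixes $\alpha$ and $\beta$. Since $\varphi$ is a graded ring automorphism, it normalizes $\mathfrak{so}(\wt\Lambda)$ and acts on it as $\wt\varphi$ does. By Schur's lemma, on each summand $\varphi$ differs from $\wt\varphi$ by a rational scalar. On $V_5$ this scalar is $1$, since $\alpha^5$ spans $H^0(M)$. On $V_{2,2}$ it is $\pm1$, since both operators have determinant $\pm1$. Thus
\begin{equation}
\label{character}
\varphi=\rho_5(\wt\varphi)\oplus\kappa(\varphi)\rho_{2,2}(\wt\varphi)
\end{equation}
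for a character $\kappa:O^+(\Lambda)\to\{\pm1\}$. This character is preserved by deformations of $M$.

\begin{prop}
\label{kernel}
If $\varphi\in O^+(\Lambda)$ acts trivially on $\Lambda^*/\Lambda$, then $\kappa(\varphi)=1$.
\end{prop}

\begin{proof}
The lattice $\Lambda$ is the sum of three hyperbolic planes, two copies of $E_8(-1)$, and $A_2(-1)$, see \cite{Ra}. By Kneser's theorem, the isometries in question are generated by the reflections in vectors of square $-2$. By Eichler's criterion, all these reflections are conjugate in $O^+(\Lambda)$. For both statements see \cite{GHS}. So it suffices to treat one such reflection on one manifold.

Take O'Grady's resolution $M$ of the moduli space of semistable sheaves of rank $2$ with $c_1=0$ and $c_2=4$ on a projective $K3$ surface $S$. Let $E$ be the strict transform of the divisor of sheaves that are not locally free. It is a prime divisor of square $-2$, and it maps onto the symmetric power $S^{(4)}$ with generic fiber $\PP^1$, see \cite{OG, Ra}. Hence a resolution $\wt E$ of $E$ has
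$$
h^{4,0}(\wt E)=h^{4,0}(S^{[4]})=1.
$$

After replacing $M$ by a birational hyperk\"ahler manifold, there is a birational contraction $M\to\overline M$ with exceptional locus $E$, see \cite{Dr}. The contraction extends to small deformations $M_s$. It defines a finite Galois covering $\Def(M)\to\Def(\overline M)$, and is an isomorphism for generic $s$, see \cite{Na, Ma1}. A deck transformation $g$ thus gives isomorphisms $M_s\simeq M_{g(s)}$ for generic $s$, and hence an element of $\Mon$. One of the elements $\varphi$ obtained in this way acts on $\Lambda$ as the reflection in $[E]$, see \cite{Ma1, Ma2}.

As $s$ tends to $0$, the graphs of these isomorphisms specialize to a cycle in $M\times_{\overline M}M$ that represents $\varphi$. This cycle is the sum of the diagonal and a cycle supported on $E\times E$. Therefore the $(-1)$-eigenspace of $\varphi$ consists of classes supported on $E$. These classes form the image of the Gysin map from $\wt E$, see \cite{De}. In particular, the $(-1)$-eigenspace of $\varphi$ on $H^{5,1}(M)$ comes from $H^{4,0}(\wt E)$, and its dimension is at most $1$.

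Let $\sigma$ be the class of the symplectic form. The eigenspace contains the nonzero class $\sigma^2[E]$, which lies in $V_5\otimes\CC$. Now consider $(\alpha\wedge\sigma)^2$. It belongs to $V_{2,2}\otimes\CC$, because $\alpha$ and $\sigma$ span an isotropic plane. It has degree $6$ and $p-q=4$, so its Hodge type is $(5,1)$. It is fixed by $\wt\varphi$, so $\varphi$ multiplies it by $\kappa(\varphi)$. If $\kappa(\varphi)$ were $-1$, the eigenspace would have dimension at least $2$. Hence $\kappa(\varphi)=1$.
\end{proof}

\subsection{Proof of Theorem \ref{realOG}}
An anti-holomorphic involution $c$ of $M$ is holomorphic for another complex structure in the twistor family of a $c$-invariant hyperk\"ahler metric, see for example \cite{BFGK}. So $c^*\in\Mon$. By the Lefschetz formula, $e(M_\RR)$ is the trace of $c^*$.

The space $\wt\Lambda$ has dimension $26$, and the extension of $c^*$ to it is an involution of trace $t$. Its traces $h_k$ on $\Sym^k\wt\Lambda$ are given by
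$$
\sum_{k\ge0}h_kq^k=\frac1{(1-q)^{13+t/2}\,(1+q)^{13-t/2}}.
$$
In particular,
$$
h_1=t,\quad h_2=\frac{t^2}2+13,\quad h_3=\frac{t^3+80t}6,\quad
h_5=\frac{t^5+280t^3+11464t}{120}.
$$
We have $\Sym^5\wt\Lambda=V_5\oplus\Sym^3\wt\Lambda$. The Schur module of $\wt\Lambda$ with diagram $(2,2)$ has trace $h_2^2-h_1h_3$, and it splits as $V_{2,2}\oplus\Sym^2\wt\Lambda$. So (\ref{character}) gives
\begin{equation}
\label{almost}
e(M_\RR)=\chi_5(t)+\kappa(c^*)\chi_{2,2}(t),
\end{equation}
where
\begin{align*}
\chi_5(t)&=h_5-h_3=\frac{t^5+260t^3+9864t}{120},\\
\chi_{2,2}(t)&=h_2^2-h_1h_3-h_2=\frac{t^4-10t^2+1872}{12}.
\end{align*}

By Proposition \ref{kernel}, either $\kappa=\varepsilon$ or $\kappa$ is trivial. To exclude the second case, we apply (\ref{almost}) to the two real structures $c$ and $c'$ on $J$. Their invariants $t$ are opposite, by Lemma \ref{realstructure}. Since $\chi_5$ is odd and $\chi_{2,2}$ is even, (\ref{opposite}) becomes
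$$
\bigl(\kappa(c^*)+\kappa(c'^*)\bigr)\,\chi_{2,2}(t)=0.
$$
The polynomial $\chi_{2,2}$ has no real roots. So $\kappa$ is not trivial, and (\ref{formula}) follows.\qed

\medskip

We now deduce Corollary \ref{count}. The numbers $n_\pm$ and $e(Y_\RR)$ are locally constant on the real part of $\cS$, so we may assume that $Y$ has no primitive Hodge classes. Theorems \ref{main} and \ref{realOG} and Lemma \ref{realstructure} then give $w=\chi_5(t)+\chi_{2,2}(t)=W(t)$. The number $t$ is even, being the trace of an involution on a lattice of rank $22$. The function $W$ is increasing, since
$$
120\,W'(t)=5t^2(t+4)^2+700t^2-200t+9864>0.
$$
As $W(-2)=-28$ and $W(0)=156$, we get $|W(t)|\ge28$.

\begin{rmk}
We have proved (\ref{character}) with $\kappa=\varepsilon$ for every monodromy operator. So the action of any automorphism of $M$ on $H^2$ explicitly determines its action on the whole cohomology. Also, the right side of (\ref{formula}) equals $\varepsilon W(\varepsilon t)$ and never vanishes. Hence every real manifold of type $OG10$ has real points, as also follows from \cite{BGGG}.
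\end{rmk}

\section{Examples}

\subsection{A few special cases}
Finashin and Kharlamov \cite{FK2} determined the real loci of cubic fourfolds. Corollary \ref{count} gives the following values for some of them.
$$
\begin{array}{l|r|r}
Y_\RR & e(Y_\RR) & n_+-n_-\\ \hline
\RR\PP^4\,\#\,2(S^1\times S^3) & -3 & -312\\
\RR\PP^4\,\#\,(S^1\times S^3) & -1 & -28\\
\RR\PP^4 & 1 & 156\\
\RR\PP^4\sqcup S^4 & 3 & 336\\
\RR\PP^4\,\#\,2(S^2\times S^2) & 5 & 640\\
\RR\PP^4\,\#\,10(S^2\times S^2) & 21 & 58800
\end{array}
$$
In the last case almost a third of the complex solutions are forced to be real. The identity of $\wt\Lambda$ has trace $26$, and $W(26)=176904$ is the complex count.

Let $w_4(e)$ be the signed number of real rational curves on a real $K3$ surface of genus $4$ whose real locus has Euler characteristic $e$. By \cite{KR},
$$
w_4(e)=\frac{e^4-12e^3+188e^2-312e+2160}{24}.
$$
A direct computation shows that
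$$
W(t+2)-W(t)=2\,w_4(-t).
$$
This is the jump one expects when $Y$ crosses the wall of nodal cubics. The lines through the node form a $K3$ surface of genus $4$, and each of its rational hyperplane sections should give two five-nodal sections of a nearby cubic. We do not prove or use this interpretation.

\subsection{Sharpness}
The bound of Corollary \ref{count} is attained exactly when all real five-nodal sections have the same sign. We do not know for which deformation classes this happens. In particular, it remains open whether some real cubic fourfold has exactly $28$ real five-tangent hyperplanes.

\end{document}
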